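\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[The Gaussian Poincar\'e-Wirtinger inequality on convex domains]{An elementary proof of the Gaussian Poincar\'e-Wirtinger inequality on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the sharp bound $\mu_1(\Omega)\ge1$ for the first nontrivial Neumann eigenvalue of the Hermite operator in a convex domain $\Omega\subset\R^N$. Neither boundedness nor smoothness of $\Omega$ is assumed. The proof writes a function with zero mean as the weighted divergence of an explicit vector field whose Jacobian matrix is triangular, and then integrates by parts. No elliptic theory, semigroup, transport map or Brunn-Minkowski type inequality is used.
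\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\Omega$ is a convex domain of $\R^N$, $N\ge2$, possibly unbounded, and
\[
d\gamma_N=(2\pi)^{-N/2}e^{-|x|^2/2}\,dx
\]
is the Gaussian measure. We are concerned with the Neumann problem for the Hermite operator,
\begin{equation}\label{problem}
\left\{
\begin{array}{ll}
-\operatorname{div}\big(e^{-|x|^2/2}Du\big)=\mu\, e^{-|x|^2/2}u & \text{in }\Omega,\\[2mm]
\dfrac{\partial u}{\partial\nu}=0 & \text{on }\partial\Omega,
\end{array}
\right.
\end{equation}
$\nu$ being the outer normal. The problem is understood weakly in $H^1(\Omega,d\gamma_N)$, the space of all $u\in W^{1,1}_{\rm loc}(\Omega)$ for which $u$ and $|Du|$ lie in $L^2(\Omega,d\gamma_N)$. Write $u_E=\gamma_N(E)^{-1}\int_Eu\,d\gamma_N$ for the mean of $u$ over a set $E$. The first nontrivial eigenvalue of \eqref{problem} is
\begin{equation}\label{rayleigh}
\mu_1(\Omega)=\inf\left\{\frac{\int_\Omega|Du|^2\,d\gamma_N}{\int_\Omega u^2\,d\gamma_N}:\ u\in H^1(\Omega,d\gamma_N)\setminus\{0\},\ u_\Omega=0\right\}
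\end{equation}
(the infimum is attained, see Remark \ref{compact}).

In \cite{BCHT} Brandolini, Chiacchio, Henrot and Trombetti showed that $\mu_1(\Omega)\ge1$, with equality for strips, when $\Omega$ is of class $C^2$ and satisfies a uniform interior sphere condition. They start from an estimate of Andrews and Ni \cite{AN} for bounded sets, and reach unbounded ones through a weighted extension theorem and the convergence of resolvents. The regularity assumptions were removed in \cite{BCKT} for $N=2$, and for every $N$ by Beck and Jerison \cite{BJ}, who rely on Caffarelli's contraction theorem \cite{C} and also find all the extremal domains. The aim of this note is to prove the bound, in the same generality, by calculus alone.

\begin{theorem}\label{main}
For every convex domain $\Omega\subset\R^N$ we have $\mu_1(\Omega)\ge1$, that is,
\begin{equation}\label{poincare}
\int_\Omega(u-u_\Omega)^2\,d\gamma_N\le\int_\Omega|Du|^2\,d\gamma_N\qquad\forall\,u\in H^1(\Omega,d\gamma_N).
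\end{equation}
If $\Omega$ is an $N$-dimensional strip, then $\mu_1(\Omega)=1$.
\end{theorem}

Up to approximation, \eqref{poincare} is a case of the Brascamp-Lieb inequality for weights $e^{-V}$ with $D^2V\ge I$. That inequality was proved in \cite{BL} by an induction on the dimension which keeps track of the Hessians of the marginal potentials. In this case it also follows from the Bakry-\'Emery semigroup method \cite{BE}, or from a second order expansion of the Pr\'ekopa-Leindler inequality \cite{BoL}. The shortest argument we know of, and the closest to ours, is H\"ormander's $L^2$ method \cite{H}; see \cite[Section 2]{CLR} for a recent account and \cite{KM} for domains with boundary. There a function $f$ with zero mean is written as
\begin{equation}\label{div}
f=-e^{V}\operatorname{div}\big(e^{-V}F\big),
\end{equation}
with $F=D\psi$, and $F$ is estimated by Bochner's identity. This identity contains the term $\operatorname{tr}\big((DF)^2\big)$, which is nonnegative because $DF$ is symmetric. The computation is brief, but it rests on the existence of the solution $\psi$ of an elliptic equation, and on its regularity up to the boundary or its behaviour at infinity.

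Our strategy comes from the remark that $\operatorname{tr}\big((DF)^2\big)$ is also nonnegative when $DF$ is \emph{triangular}. On a cube, a solution of \eqref{div} with triangular Jacobian can be written down by $N$ successive integrations. The elliptic problem therefore disappears, and what is needed of Bochner's identity takes one line. The convexity of $\Omega$ is then encoded in $V$, so that no curved boundary is ever met.

The ingredients have well-known sources. The final duality step is H\"ormander's, and Bochner's identity for fields that are not gradients is classical (see \cite[Lemma 4.2]{LM} for a weighted form). So is the device of solving $\operatorname{div}F=f$ on a cube one variable at a time (see for instance \cite{BB}), as is the replacement of a convex constraint by a convex penalty. Triangular maps entered convex geometry with Knothe \cite{K}. They give entropy estimates for uniformly convex measures in \cite{BK,BKM} and, after linearization of a transport inequality, weighted Poincar\'e inequalities in \cite{CG}. Formally, our field is the first order term of the Knothe map from $e^{-V}dx$ to $(1+\varepsilon f)e^{-V}dx$, and \eqref{energy} below is an infinitesimal counterpart of the entropy identity in \cite{BKM}. What we have not found in the literature is the direct use of this field in the $L^2$ method, which makes the nonlinear map and its linearization unnecessary. None of the results just quoted is used in the proof.

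\section{Proof of Theorem \ref{main}}

We proceed in two steps. First we prove the inequality for a smooth weight on a cube. Then we let the weight concentrate on a polytope, and exhaust $\Omega$ by polytopes.

\begin{theorem}\label{cube}
Let $Q=[-R,R]^N$, let $V\in C^\infty(Q)$ satisfy $D^2V\ge I$, and set $dm=e^{-V}dx$. If $f\in C^\infty(Q)$ and $\int_Qf\,dm=0$, then
\[
\int_Qf^2\,dm\le\int_Q|Df|^2\,dm.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{cube}]
All functions below are smooth on the closed cube. Set
\[
\partial_i^*g=-e^{V}\partial_i\big(e^{-V}g\big)=g\,\partial_iV-\partial_ig.
\]
Integration by parts in the variable $x_i$ gives
\begin{equation}\label{parts}
\int_Qh\,\partial_i^*g\,dm=\int_Qg\,\partial_ih\,dm\qquad\text{if }gh=0\text{ for }x_i=\pm R.
\end{equation}
We claim that there is a smooth field $F=(F_1,\dots,F_N)$ such that
\begin{equation}\label{field}
f=\sum_{i=1}^N\partial_i^*F_i,\qquad F_i=F_i(x_1,\dots,x_i),\qquad F_i=0\ \text{ for }x_i=\pm R.
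\end{equation}
To construct it, let
\[
M_ig(x_1,\dots,x_i)=\int_{[-R,R]^{N-i}}g\,e^{-V}\,dx_{i+1}\cdots dx_N,
\]
so that $M_0g=\int_Qg\,dm$ and $M_Ng=g\,e^{-V}$. Start from $f_0=f$, which satisfies $M_0f_0=0$. Given $f_{i-1}$ with $M_{i-1}f_{i-1}=0$, define
\[
F_i=-\frac1{M_i1}\int_{-R}^{x_i}M_if_{i-1}(x_1,\dots,x_{i-1},t)\,dt,\qquad f_i=f_{i-1}-\partial_i^*F_i.
\]
These functions are smooth, since $M_i1>0$. The integral vanishes at $x_i=-R$, and also at $x_i=R$, where it equals $M_{i-1}f_{i-1}$. As $F_i$ does not depend on $x_{i+1},\dots,x_N$, we have
\[
M_i(\partial_i^*F_i)=-\partial_i\big(F_i\,M_i1\big)=M_if_{i-1},
\]
so $M_if_i=0$ and the construction continues. For $i=N$ this says that $f_N=0$, which proves \eqref{field}.

Now let $i\le j$. From \eqref{parts} and the definition of $\partial_i^*$ we get
\[
\int_Q\partial_i^*F_i\;\partial_j^*F_j\,dm=\int_QF_j\,\partial_j(\partial_i^*F_i)\,dm
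=\int_Q(\partial_i\partial_jV)F_iF_j\,dm+\int_QF_j\,\partial_i^*(\partial_jF_i)\,dm.
\]
If $i<j$ the last integral is zero, because $\partial_jF_i=0$. If $i=j$ it equals $\int_Q(\partial_iF_i)^2dm$, again by \eqref{parts}. Squaring the sum in \eqref{field} and integrating, we therefore obtain
\begin{equation}\label{energy}
\int_Qf^2\,dm=\int_QD^2V\,F\cdot F\,dm+\sum_{i=1}^N\int_Q(\partial_iF_i)^2\,dm\ \ge\ \int_Q|F|^2\,dm.
\end{equation}
Finally, \eqref{field}, \eqref{parts} and \eqref{energy} yield
\[
2\int_Qf^2\,dm=2\int_QF\cdot Df\,dm\le\int_Q\big(|F|^2+|Df|^2\big)\,dm\le\int_Q\big(f^2+|Df|^2\big)\,dm,
\]
and the theorem follows.
\end{proof}

We pass to the second step. Let $P=\{\ell_1\le0,\dots,\ell_s\le0\}$ be a compact convex polytope with nonempty interior, where the $\ell_r$ are affine functions, and choose $R$ so that $P\subset Q$. Let $\varphi\in C^\infty(\R)$ be the convex function which vanishes for $t\le0$ and satisfies $\varphi''(t)=e^{-1/t}$ for $t>0$. The potentials
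\[
V_n(x)=\frac{|x|^2}2+n\sum_{r=1}^s\varphi(\ell_r(x)),\qquad n\in\N,
\]
satisfy $D^2V_n\ge I$. They equal $|x|^2/2$ on $P$ and increase to $+\infty$ outside $P$. Given $v\in C^\infty(\R^N)$, let $c_n$ be its mean over $Q$ with respect to $e^{-V_n}dx$. Since $c=v_P$ minimizes $\int_P(v-c)^2d\gamma_N$, Theorem \ref{cube} gives
\[
\int_P(v-v_P)^2e^{-|x|^2/2}\,dx\le\int_Q(v-c_n)^2e^{-V_n}\,dx\le\int_Q|Dv|^2e^{-V_n}\,dx.
\]
Letting $n\to\infty$, by dominated convergence we find
\begin{equation}\label{polytope}
\int_P(v-v_P)^2\,d\gamma_N\le\int_P|Dv|^2\,d\gamma_N.
\end{equation}

Fix now a dense sequence of points in $\Omega$, and let $P_k$ be the convex hull of the first $k$ of them. Since $\Omega$ is convex, the $P_k$ form an increasing sequence of compact subsets of $\Omega$. Every point of $\Omega$ is interior to a simplex with vertices in the sequence. Hence $\bigcup_kP_k=\Omega$, and $P_k$ has nonempty interior for large $k$.

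Let $u\in H^1(\Omega,d\gamma_N)$. Multiplying $u$ by a function in $C_0^\infty(\Omega)$ equal to $1$ near $P_k$, and mollifying, we get smooth functions which converge to $u$ in $L^2(P_k)$ together with their gradients. So \eqref{polytope} holds for $u$ on $P_k$, and thus
\[
\int_{P_k}u^2\,d\gamma_N-\frac1{\gamma_N(P_k)}\left(\int_{P_k}u\,d\gamma_N\right)^2\le\int_\Omega|Du|^2\,d\gamma_N.
\]
As $k\to\infty$ the left-hand side tends to $\int_\Omega(u-u_\Omega)^2d\gamma_N$, and \eqref{poincare} is proved.

It remains to consider a strip. As $\gamma_N$ is invariant under rotations, we may suppose that $\Omega=\{x\in\R^N:\ a<x_1<b\}$. By Fubini's theorem the function $u(x)=x_N$ satisfies
\[
u_\Omega=0,\qquad\int_\Omega u^2\,d\gamma_N=\gamma_N(\Omega)=\int_\Omega|Du|^2\,d\gamma_N.
\]
Hence $\mu_1(\Omega)=1$, and the proof of Theorem \ref{main} is complete.\qed

\begin{remark}\label{compact}
The existence of an eigenfunction played no role above. For completeness we check that the embedding of $H^1(\Omega,d\gamma_N)$ in $L^2(\Omega,d\gamma_N)$ is compact for every convex domain. The spectrum of \eqref{problem} is then discrete, and \eqref{rayleigh} is a minimum and equals the first nontrivial eigenvalue.

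Fix $x_0\in\Omega$, put $y=x-x_0$, and take $k$ so large that $x_0$ is interior to $P_k$. Then $y\cdot\nu\ge0$ on $\partial P_k$, and for smooth $v$ the divergence theorem, applied to $v^2e^{-|x|^2/2}y$, gives
\[
\int_{P_k}(x\cdot y)\,v^2\,d\gamma_N\le\int_{P_k}\big(Nv^2+2v\,y\cdot Dv\big)\,d\gamma_N.
\]
Here $x\cdot y\ge\frac34|y|^2-|x_0|^2$ and $2v\,y\cdot Dv\le\frac14|y|^2v^2+4|Dv|^2$. Approximating as before and letting $k\to\infty$, we obtain for all $u\in H^1(\Omega,d\gamma_N)$
\[
\frac12\int_\Omega|x-x_0|^2u^2\,d\gamma_N\le\big(N+|x_0|^2\big)\int_\Omega u^2\,d\gamma_N+4\int_\Omega|Du|^2\,d\gamma_N.
\]
Thus $\int_{\Omega\setminus B_\rho(x_0)}u^2d\gamma_N=O(\rho^{-2})$, uniformly on bounded subsets of $H^1(\Omega,d\gamma_N)$. Compactness follows from Rellich's theorem on the sets $\Omega\cap B_\rho(x_0)$, which are bounded and convex, hence Lipschitz.
\end{remark}

\end{document}
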